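\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\af}{\mathfrak a}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\mf}{\mathfrak m}
\newcommand{\pf}{\mathfrak p}
\newcommand{\wf}{\mathfrak w}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Extrinsic geometry of $\fsl_2^n$-type]{Extrinsic Geometry of $\fsl_2^n$-type and the Equations of Belavin--Polyakov--Zamolodchikov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extrinsic geometry, Segre variety, involutive systems of linear differential equations, BPZ equations, hypergeometric functions of matrix argument}
\subjclass[2020]{Primary 53A20, 53A55; Secondary 33C70, 17B68}

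\begin{abstract}
We study the extrinsic geometry modelled on the Segre variety $(P^1)^n\subset P^{2^n-1}$. For $n=2$ it is the geometry of arbitrary non-developable surfaces in $P^3$. For every $n\ge3$ we classify all its non-degenerate structures, with no assumption of symmetry. They are given by 11 kinds of linear systems with rational coefficients, each depending on at most four constants, and all of these are null vector equations of Belavin--Polyakov--Zamolodchikov type. One of them is the system of Muirhead and Kaneko for the hypergeometric function of matrix argument. The non-degeneracy condition is explicit and sharp.
\end{abstract}

\maketitle
\tableofcontents

\section*{0. Introduction}

Doubrov, Machida and Morimoto~\cite{DMM} identified extrinsic geometry in flag varieties with the geometry of involutive systems of linear differential equations. Each homogeneous variety $G/P\subset P(V)$ is the model of a class of such geometries, whose invariants are governed by a Lie algebra cohomology group. If the group vanishes, the model is the only member of its class. If it does not, the invariants satisfy a system of nonlinear compatibility conditions, and the basic problem is to find the solutions.

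Two instances are classical~\cite{W1,W2}. The algebra $\fsl_2$ gives projective curves, and $\fsl_2\times\fsl_2$ gives surfaces in $P^3$. A third, the class of threefolds in $P^7$ attached to the adjoint representation of $\fsl_3$, was shown to be flexible by Landsberg and Robles~\cite{LR}, and its homogeneous members were classified by Doubrov and Morimoto~\cite{DM}. In all three instances the general member depends on arbitrary functions, so that explicit lists require an extra hypothesis such as transitivity.

Here we consider the series that continues the theory of surfaces to all dimensions. Its model is the Segre variety $(P^1)^n\subset P^{2^n-1}$. We work in the holomorphic category. A connected $n$-dimensional submanifold $M\subset P^{2^n-1}$ is said to be \emph{of $\fsl_2^n$-type} if it lies in no hyperplane and its second fundamental form is everywhere isomorphic to that of the model. The rigidity theorem of Hwang and Yamaguchi~\cite{HY} does not apply to this model. Landsberg and Robles~\cite{LR} proved that it is rigid at order $n+1$. We ask what the other submanifolds of this type are.

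Such a submanifold is parametrized by a basis of solutions of a system
\begin{equation}\label{sys}
\p_i^2u+\sum_{j\ne i}a_{ij}(x_i,x_j)\,\p_ju+b_iu=0,\qquad i=1,\dots,n,
\end{equation}
with a $2^n$-dimensional solution space. The functions $a_{ij}$ are its fundamental invariants. For $n=2$ they are the two coefficients of the cubic form of a surface. Define the \emph{rank} of a function $f(x,y)$ as the least number of terms in an expression $f=\sum\varphi_m(x)\psi_m(y)$, and as $\infty$ if there is no such expression. We call $M$ \emph{non-degenerate} if
\[
\rk a_{ij}\ge3\quad\text{for all }i\ne j.
\]
This holds as soon as the determinants $\det(\p_i^\alpha\p_j^\beta a_{ij})_{0\le\alpha,\beta\le2}$ are non-zero at one point.

A general surface is non-degenerate. It turns out that from dimension three on, the arbitrary functions disappear altogether. The coordinates $x_i$, which at first live on unrelated discs, become $n$ points of a single projective line, and \eqref{sys} becomes a system of conformal field theory. Our main result is the following, where $q_y$ is the derivative of $q(x,y)$ in its second argument.

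\begin{thm}\label{main}
Let $M$ be a non-degenerate submanifold of $\fsl_2^n$-type, $n\ge3$. Near a general point, $M$ is parametrized by a basis of solutions of the system
\begin{multline}\label{bpz}
t_i\p_i^2u+\sum_{j\ne i}\Big(\frac{\p_ju}{x_j-x_i}-\frac{h_ju}{(x_j-x_i)^2}\Big)\\
+\sum_{j=1}^n\big(q(x_i,x_j)\p_ju+h_jq_y(x_i,x_j)u\big)+V(x_i)u=0,\qquad i=1,\dots,n.
\end{multline}
Here $t_i\in\{t,1/t\}$ for one constant $t\ne0$, $h_i=\frac{3}{4t_i}-\frac12$, and $(q,V)$ is one of the following pairs, with constants $c_0,c_1,c_2$:
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|l|l|}
\hline
 & $q(x,y)$ & $V(x)$\\ \hline
$(I)$ & $\frac{x+y-1}{x(x-1)}$ & $\frac{c_0+c_1x+c_2x^2}{x^2(x-1)^2}$\\ \hline
$(II_0)$ & $1/x$ & $c_0/x^2+c_1/x+c_2$\\
$(II_1)$ & $1/x+y/x$ & $c_0/x^2+c_1/x$\\
$(II_2)$ & $1/x+y$ & $c_0/x^2+c_1$\\
$(II_3)$ & $1/x+\gamma y/x^2,\quad\gamma\ne0,1$ & $c_0/x^2$\\ \hline
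$(III_0)$ & $0$ & $c_0+c_1x+c_2x^2$\\
$(III_1)$ & $1$ & $c_0+c_1x$\\
$(III_2)$ & $y$ & $c_0$\\
$(III_3)$ & $xy$ & $c_0x$\\
$(III_4)$ & $x^2y$ & $c_0x^2$\\
$(III_5)$ & $2x+y$ & $c_0$\\ \hline
\end{tabular}
\end{center}
Conversely, each of these systems has a $2^n$-dimensional solution space and defines a non-degenerate submanifold of $\fsl_2^n$-type.
\end{thm}

The theorem fails if the bound $3$ on the ranks is replaced by $2$. We do not list the degenerate submanifolds, which may contain arbitrary functions, but we prove the following structure theorem for all submanifolds of the type. Put
\begin{equation}\label{r}
r(x,y)=\frac1{y-x}+q(x,y),
\end{equation}
and call distinct indices $i,j$ \emph{linked} if $a_{ij}$ or $a_{ji}$ has infinite rank.

\begin{thm}\label{general}
For any submanifold $M$ of $\fsl_2^n$-type, the set $\{1,\dots,n\}$ splits into classes so that two distinct indices are linked exactly when they lie in the same class. On a class with at least three elements we have, in suitable coordinates near a general point, $a_{ij}=r(x_i,x_j)/t_i$, with constants $t_i\ne0$ and with $q$ from the table. For $n\ge3$, $M$ is non-degenerate if and only if there is just one class.
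\end{thm}

Several of the systems \eqref{bpz} are well known. For $q=V=0$ they are the null vector equations of~\cite{BPZ} with central charge $13-6(t+1/t)$. Type $(I)$ with equal $t_i$ is, after rescaling $u$, the system of Muirhead~\cite{Mu} and Kaneko~\cite{Ka}. The chordal and radial equations of the theory of SLE, with $\kappa=4t$, belong to $(III_0)$ and to $(II_3)$ with $\gamma=\frac12$; see~\cite{CHW,HW} for recent work on their solutions. The alternative between $t$ and $1/t$ is Dub\'edat's alternative between $\kappa$ and $16/\kappa$~\cite{Du}.

The functional equation that we meet for $r$ also occurs in the theory of Gibbons--Tsarev systems. Odesskii and Sokolov~\cite{OS} studied it for one function with a simple pole on the diagonal, in their classification of two-component systems of hydrodynamic type, and we claim no priority for the functions $r$ themselves. In~\cite{Du} and~\cite{OS} the common curve and the pole are part of the setting. The new point here is that both are forced by projective geometry, so that the list is exhaustive.

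The paper is arranged as follows. Section~\ref{s:type} derives \eqref{sys} and its compatibility conditions. Section~\ref{s:rank} shows that ranks at least $3$ are infinite. Section~\ref{s:curve}, the main step, constructs an algebraic curve from the coefficients and proves that it is rational. Section~\ref{s:pde} determines the remaining coefficients, and Section~\ref{s:sub} produces the table. Section~\ref{s:summary} completes the proofs and discusses moduli, symmetries and sharpness.

\section{Extrinsic geometry of $\fsl_2^n$-type}\label{s:type}

For vector fields $v,w$ and a quadratic differential $\varphi$ on a disc we write
\[
[v,w]=vw'-wv',\qquad v\cdot\varphi=v\varphi'+2v'\varphi .
\]
We regard $a_{ij}$ as a quadratic differential in $x_i$ and a vector field in $x_j$. Thus $[a_{ik},a_{jk}]$ is computed in the variable $x_k$, and $a_{ij}\cdot a_{jk}$ in the variable $x_j$. Put $A_i=\sum_{j\ne i}a_{ij}\p_j$.

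\begin{prop}\label{p:sys}
Every submanifold of $\fsl_2^n$-type is locally parametrized by a basis of solutions of a system \eqref{sys} such that, for distinct $i,j,k$,
\begin{gather}
[a_{ik},a_{jk}]+a_{ij}\cdot a_{jk}-a_{ji}\cdot a_{ik}=0,\label{E1}\\
2\p_jb_i+\p_j^2a_{ij}+a_{ji}\cdot a_{ij}=0,\label{E2}\\
\p_i^2b_j+A_ib_j+2(\p_ja_{ij})b_j=\p_j^2b_i+A_jb_i+2(\p_ia_{ji})b_i.\label{E3}
\end{gather}
Conversely, let $L_i=\p_i^2+(\text{lower order terms})$ be operators such that each $[L_i,L_j]$ is a combination of $L_i$ and $L_j$ with functions as coefficients. Then the system $L_iu=0$ has $2^n$ independent solutions, and they define a submanifold of $\fsl_2^n$-type.
\end{prop}

\begin{proof}
The kernel of the second fundamental form $S^2TM\to NM$ is spanned by the squares of the vectors of a frame $X_1,\dots,X_n$. Up to scale these are the only squares in the kernel, so the frame can be chosen holomorphic. A local lift $u\colon M\to\C^{2^n}$ therefore satisfies equations $L_iu=0$ with $L_i=X_i^2+(\text{lower order terms})$.

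Modulo left multiples of the $L_i$, any differential operator reduces to a combination of the square-free products $X_I$, $I\subset\{1,\dots,n\}$. Since $M$ lies in no hyperplane, the $2^n$ vectors $X_Iu$ are independent. Hence the principal symbol of an operator annihilating $u$ lies in the ideal generated by the $X_i^2$. In particular, no non-zero operator of order at most one annihilates $u$.

The third order symbol of $[L_i,L_j]$ is $4X_iX_j[X_i,X_j]$. It follows that $[X_i,X_j]\in\langle X_i,X_j\rangle$, and after rescaling we may take $X_i=\p_i$. Write $L_i=\p_i^2+\sum_ka_{ik}\p_k+b_i$. The second order part of $[L_i,L_j]$ is
\[
2\sum_k(\p_ia_{jk})\p_i\p_k-2\sum_k(\p_ja_{ik})\p_j\p_k .
\]
So $\p_ia_{jk}=0$ for distinct $i,j,k$, and $\p_ia_{jj}=\p_ja_{ii}$. The last equality allows us to make all $a_{ii}$ zero by rescaling $u$. Now
\[
[L_i,L_j]+2(\p_ja_{ij})L_j-2(\p_ia_{ji})L_i
\]
has order at most one and so vanishes. Its coefficients give \eqref{E1}--\eqref{E3}.

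For the converse, the hypothesis expresses $\p_j^2L_i-\p_i^2L_j$ as a combination of $L_i,L_j$ with coefficients of order at most one. By Buchberger's criterion~\cite[Chapter~1]{SST}, the $L_i$ form a Gr\"obner basis with leading terms $\p_i^2$. Thus the $2^n$ derivatives $\p_Iu$ satisfy an integrable Pfaffian system, regular wherever the $L_i$ are. For a basis of solutions the vectors $\p_Iu$ are independent, which gives the assertion.
\end{proof}

The coordinates are unique up to order and up to changes $x_i\mapsto\tilde x_i(x_i)$. The tensors $a_{ij}\,dx_i^2\otimes\p_j$ are unaffected by these changes and by rescaling $u$. So their ranks are projective invariants of $M$. From now on $x_i$ ranges over a disc $U_i$.

\section{The structure functions $a_{ij}$}\label{s:rank}

\subsection{Structure equations}
By a \emph{functional in $x_i$} we mean a finite linear combination of evaluations of $x_i$-derivatives at points of $U_i$. Applying all functionals in $x_i$ to $a_{ij}$, we get a space $W_{ij}$ of vector fields on $U_j$. Applying those in $x_j$, we get a space $Q_{ij}$ of quadratic differentials on $U_i$. Both have dimension $\rk a_{ij}$. Equation \eqref{E1} gives
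\begin{align}
[W_{ik},W_{jk}]&\subset W_{ik}+W_{jk},\label{C1}\\
W_{ij}\cdot Q_{jk}&\subset Q_{ji}+Q_{jk}.\label{C2}
\end{align}
If $\ell$ is a functional in $x_i$, and $v=\ell(a_{ij})$, $w=\ell(a_{ik})$, it also gives
\begin{equation}\label{C3}
v\cdot a_{jk}+[w,a_{jk}]\in Q_{ji}\otimes W_{ik}.
\end{equation}
All tensor products are algebraic, so this expression has finite rank.

We shall often use the following remark. A non-zero linear ordinary differential operator has a finite-dimensional kernel, of dimension at most one if its order is one. Hence, when applied in one variable to a function of infinite rank, it yields a function of infinite rank.

\subsection{Linked indices}
\begin{lem}\label{l:link}
Let $i,j,k$ be distinct.
\begin{enumerate}
\item[(a)] If $j,k$ are linked, the same functionals in $x_i$ annihilate $a_{ij}$ and $a_{ik}$. So $\rk a_{ij}=\rk a_{ik}$, and $Q_{ij}=Q_{ik}$ if this rank is finite.
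\item[(b)] If $\rk a_{ij}=\infty$ and $a_{jk}\ne0$, then $a_{ji}$ or $a_{jk}$ has infinite rank.
\item[(c)] If $\rk a_{ij}=\infty$, then $a_{ji}\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume $\rk a_{jk}=\infty$. By the remark, \eqref{C3} cannot hold with exactly one of $v,w$ equal to zero. Part (b) follows from \eqref{C2} and the remark.

For (c) suppose that $a_{ji}=0$. By \eqref{E2} we have $\p_ib_j=0$ and $2\p_jb_i=-\p_j^2a_{ij}$, so \eqref{E3} reads
\[
\big(\tfrac12\p_j^3+2b_j\p_j+(\p_jb_j)\big)a_{ij}=\sum_{l\ne i,j}(a_{jl}\p_lb_i-a_{il}\p_lb_j).
\]
By \eqref{E2}, $\p_lb_i$ depends only on $x_i,x_l$, and $\p_lb_j$ only on $x_j,x_l$. Fix all $x_l$ with $l\ne i,j$. The right side has finite rank, and the operator on the left does not involve $x_i$. Hence $a_{ij}$ has finite rank.
\end{proof}

\begin{prop}\label{p:trans}
If two of the pairs in a triple of indices are linked, then all six functions $a_{ij}$ of the triple have infinite rank.
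\end{prop}

\begin{proof}
Let $1,2$ and $2,3$ be linked. By (a), $\rk a_{12}=\rk a_{13}$. Suppose that this rank is finite. Then $\rk a_{21}=\infty$, so $a_{12}\ne0$ by (c), and hence $a_{13}\ne0$. This contradicts (b). Thus $a_{12}$ and $a_{13}$ have infinite rank. Now all three pairs are linked, and the same argument applies with the indices permuted.
\end{proof}

\subsection{The case of finite ranks}
\begin{lem}\label{l:stab}
Let $Q\ne0$ be a finite-dimensional space of quadratic differentials on a disc. The Lie algebra of vector fields $v$ with $v\cdot Q\subset Q$ has dimension at most $2$.
\end{lem}

\begin{proof}
Otherwise it contains a field $v\ne0$ vanishing to an order $d\ge2$ at the centre. Take $\varphi\in Q\setminus0$ with the largest order of vanishing $m$. Then $v\cdot\varphi$ has order exactly $m+d-1>m$.
\end{proof}

\begin{prop}\label{p:three}
If the six functions $a_{ij}$ of a triple of indices have rank at least $3$, then all of them have infinite rank.
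\end{prop}

\begin{proof}
Let $i,j,k$ be the triple in any order. Since $W_{ji}\cdot Q_{ik}\subset Q_{ij}+Q_{ik}$, Lemma~\ref{l:stab} shows that
\begin{equation}\label{notin}
Q_{ij}\not\subset Q_{ik}\quad\text{whenever }\rk a_{ik}<\infty .
\end{equation}
If $j,k$ were the only linked pair, this would contradict Lemma~\ref{l:link}(a). By Proposition~\ref{p:trans}, it remains to exclude the case where all six ranks are finite.

In that case put $\af=W_{ik}\cap W_{jk}$. By \eqref{notin} we can choose $\ell$ in \eqref{C3} with $w=0$ and $v\ne0$. Then $v$ annihilates the image of $a_{jk}$ in $Q_{jk}\otimes(W_{jk}/\af)$. This image has rank $\dim W_{jk}/\af$, so $\dim W_{jk}/\af\le1$. Likewise $\dim W_{ik}/\af\le1$.

By \eqref{C2}, $\af$ preserves $Q_{ki}+Q_{kj}$. Lemma~\ref{l:stab} now shows that $\af$ is a Lie algebra of dimension $2$ and that $\dim W_{ik}=\dim W_{jk}=3$. Near a general point there is a coordinate $z$ with $\af=\langle\p_z,z\p_z\rangle$. The four-dimensional space $W=W_{ik}+W_{jk}$ is an $\af$-module by \eqref{C1}. The element $\p_z\in[\af,\af]$ acts on it nilpotently, so $W$ consists of the polynomial fields of degree at most $3$. Choose $v_1\in W_{ik}$ and $v_2\in W_{jk}$ spanning $\langle z^2\p_z,z^3\p_z\rangle$. Then $[v_1,v_2]$ is a non-zero multiple of $z^4\p_z$, contrary to \eqref{C1}.
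\end{proof}

\section{The underlying curve}\label{s:curve}

In this section the indices run through a set with at least three elements on which all $a_{ij}$ have infinite rank. Only equation \eqref{E1} is used. Let $K_i$ be the field of meromorphic functions on $U_i$. We view $K_j\otimes K_k$ as a ring of meromorphic functions on $U_j\times U_k$.

\subsection{The field of coefficients}
Let $W$ be a space of vector fields on $U_k$, and let $0\ne w_0\in W$. Denote by $F(W)$ the smallest field $F$ with $\C\subset F\subset K_k$, $W\subset Fw_0$ and $w_0(F)\subset F$. If $W\subset F'w$ and $w(F')\subset F'$ for some vector field $w$ and some field $F'\supset\C$, then $F(W)\subset F'$. In particular, $F(W)$ does not depend on $w_0$.

Fix distinct $i,j,k$, and a functional $\ell_0$ in $x_i$ such that $v_0=\ell_0(a_{ij})$ and $w_0=\ell_0(a_{ik})$ are non-zero. It exists by Lemma~\ref{l:link}(a). We use $v_0,w_0$ as frames and write, for an arbitrary functional $\ell$ in $x_i$,
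\[
\ell(a_{ij})=\nu v_0,\qquad \ell(a_{ik})=\omega w_0,\qquad a_{jk}=f\,v_0^{-2}\otimes w_0 .
\]
Primes on $\nu$ and $\omega$ denote derivatives along $v_0$ and $w_0$. With $R=K_j\otimes F(W_{ik})$, relation \eqref{C3} gives
\begin{equation}\label{lin}
\nu\,v_0(f)+\omega\,w_0(f)+(2\nu'-\omega')f\in R\qquad\text{for all }\ell.
\end{equation}

\begin{lem}\label{l:frac}
We have $f\in\Frac R$ and $W_{jk}\subset F(W_{ik})w_0$. The field $F_k=F(W_{ik})$ does not depend on $i$.
\end{lem}

\begin{proof}
We claim that the rows $(\nu,\omega,2\nu'-\omega')$ have rank $3$ over $\Frac R$. Suppose that $A\nu+B\omega+C(2\nu'-\omega')=0$ for all $\ell$, where $A,B,C\in R$ are not all zero. The row of $\ell_0$ is $(1,1,0)$, so $B=-A$. If $C=0$, then $\nu=\omega$. Both sides are then constant, and $\dim W_{ik}=1$. If $C\ne0$, fix a general $y\in U_j$. For all $\ell$ satisfying the two conditions $\nu(y)=\nu'(y)=0$, the function $\omega$ solves one fixed first order equation. Then $\dim W_{ik}\le3$. Both cases are impossible, so Cramer's rule applied to \eqref{lin} gives $f\in\Frac R$.

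It follows that the Taylor coefficients of $f$ in $x_j$, at any point of $U_j$, lie in $F(W_{ik})$. Thus $W_{jk}\subset F(W_{ik})w_0$ and $F(W_{jk})\subset F(W_{ik})$. Exchanging $i$ and $j$ gives equality.
\end{proof}

Consider the ideal of denominators $I=\{g\in R: gf\in R\}$. It is non-zero, and it is proper because $\rk a_{jk}=\infty$. It does not depend on $i$ or $\ell_0$, since other choices multiply $f$ by a unit of $R=K_j\otimes F_k$.

\begin{lem}\label{l:sigma}
There is a unique isomorphism $\sigma\colon F_k\to F_j$ over $\C$ such that $\sigma(\omega^{(m)})=\nu^{(m)}$ for all $\ell$ and all $m\ge0$. The radical of $I$ is the kernel of $\operatorname{id}\otimes\,\sigma\colon R\to K_j$. The field $F_k$ is finitely generated of transcendence degree one.
\end{lem}

\begin{proof}
Let $\delta=\nu v_0+\omega w_0$, a derivation of $R$. For $g\in I$ we have $\delta(g)f=\delta(gf)-g\,\delta(f)$, which lies in $R$ by \eqref{lin}. So $\delta(I)\subset I$. Let $\pf$ be a minimal prime over $I$. The kernel of the ring homomorphism
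\[
R\to(R/\pf)[[\tau]],\qquad g\mapsto\sum_m\delta^m(g)\tau^m/m!,
\]
is a $\delta$-stable prime between $I$ and $\pf$. Hence $\pf$ is stable under every $\delta$.

On the other hand, $\pf$ is not stable under $v_0$. Indeed, in a non-zero $v_0$-stable ideal choose a non-zero element $\sum\varphi_m\otimes\psi_m$ with the fewest terms and with $\varphi_1=1$. Applying $v_0$ shows that all $\varphi_m$ are constant, so this element is a unit.

Choose $g\in\pf$ with $v_0(g)\notin\pf$. Both $v_0(g)+w_0(g)$ and $\nu v_0(g)+\omega w_0(g)$ lie in $\pf$. Therefore $\nu-\omega\in\pf$ for every $\ell$. Applying $v_0+w_0$ repeatedly, we get $\nu^{(m)}-\omega^{(m)}\in\pf$. The fields $K_j$ and $F_k$ embed in $R/\pf$, and the $\nu^{(m)}$ and $\omega^{(m)}$ generate $F_j$ and $F_k$ respectively. So the images of $F_j$ and $F_k$ coincide. This defines $\sigma$ and shows that $\pf=\ker(\operatorname{id}\otimes\,\sigma)$. As $\sigma$ does not depend on $\pf$, the minimal prime is unique, and it is the radical of $I$.

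Let $F'\subset F_k$ be any finitely generated field such that $f\in\Frac R'$, where $R'=K_j\otimes F'$. Let $X$ be a smooth affine variety with function field $F'$. The ring $R'$ is a localization of the coordinate ring of $X$ over $K_j$, so it is Noetherian and normal. Since $R$ is free over $R'$, we have $R\cap\Frac R'=R'$. Hence $I\cap R'$ is the ideal of denominators of $f$ in $R'$, and by normality its radical $\pf\cap R'$ has height one. But $\pf\cap R'$ is the ideal of a $K_j$-point of $X$, so its height is $\dim X$. Thus $\dim X=1$. As $F'$ can be arbitrarily large, $F_k$ has transcendence degree one.

Finally, $W_{jk}\subset F'w_0$ as in Lemma~\ref{l:frac}. For a non-constant $Z\in F'$ the field $F'(w_0(Z))$ is finite over $\C(Z)$, hence stable under $w_0$. So it equals $F(W_{jk})=F_k$.
\end{proof}

\subsection{The curve $\Gamma$}
By Lemma~\ref{l:sigma}, $F_k$ is the function field of a compact Riemann surface $\Gamma_k$. The inclusion $F_k\subset K_k$ defines a non-constant holomorphic map $\pi_k\colon U_k\to\Gamma_k$. The elements of $W_{ik}$ are derivations of $F_k$, that is, rational vector fields on $\Gamma_k$. The map $\sigma$ comes from an isomorphism $s_{jk}\colon\Gamma_j\to\Gamma_k$, independent of $i$, with $s_{kj}=s_{jk}^{-1}$. It has two properties:
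\begin{enumerate}
\item[(i)] $s_{jk}$ carries $a_{ij}(x,\cdot)$ to $a_{ik}(x,\cdot)$ for all $i\ne j,k$ and $x\in U_i$;
\item[(ii)] for general $y\in U_j$, the polar divisor of $a_{jk}(y,\cdot)$ is the sum of a fixed divisor and a positive multiple of the point $s_{jk}\pi_j(y)$.
\end{enumerate}
Property (i) holds because $\sigma$ intertwines $w_0$ with $v_0$ and sends $\omega$ to $\nu$. For (ii), regard $a_{jk}$ as a rational vector field on the curve $\Gamma_k$ over the field $K_j$. The closed points of this curve are the complex points of $\Gamma_k$ and the non-zero primes of $R$. Among the latter, only $\pf$ is a pole.

Comparing the moving poles in (i), we obtain $s_{jk}s_{ij}=s_{ik}$. So all the $\Gamma_k$ are identified with one curve $\Gamma$, and
\[
a_{ik}=a_i(x_i,x_k),
\]
where $a_i(x,\cdot)$ is a family of rational vector fields on $\Gamma$ independent of $k$. Shrinking the $U_i$, we regard them as disjoint discs in $\Gamma$ which avoid the fixed poles and on which these families are holomorphic. Write $W_i$ for $W_{ik}$.

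\begin{lem}\label{l:pole}
The field $a_i(x,\cdot)$ has a simple pole at $x$, with a leading coefficient independent of $x$, and has no other pole. The curve $\Gamma$ is rational.
\end{lem}

\begin{proof}
In a local coordinate near $U_j$ write $a_j(y,z)=\beta(y)(z-y)^{-m}+\cdots$, with $m\ge1$ and $\beta\ne0$. By \eqref{C3} and (i), for each $w\in W_i$ the expression
\[
\big(w(y)\p_y+w(z)\p_z+2w'(y)-w'(z)\big)a_j(y,z)
\]
has no pole along $z=y$. Its leading term gives $w\beta'+(1-m)w'\beta=0$. Since $\dim W_i>1$, we get $m=1$ and $\beta'=0$.

Suppose that $s$ is a fixed pole of $a_i$, and take $j\ne i$. Let $\lambda$ be a finite linear combination of Laurent coefficients at $s$, and put $\varphi(x)=\lambda(a_i(x,\cdot))$, $\psi(y)=\lambda(a_j(y,\cdot))$. Equation \eqref{E1} holds for $x_k$ on the whole of $\Gamma$. The orders of the poles at $s$ are bounded, so $\lambda([a_i(x,\cdot),a_j(y,\cdot)])$ has finite rank. Therefore
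\begin{equation}\label{fin}
a_{ij}\cdot\psi-a_{ji}\cdot\varphi\quad\text{has finite rank}.
\end{equation}
In particular $\varphi=0$ if and only if $\psi=0$. So $W_i$ and $W_j$ have the same closure $\kf$ in the space of formal Laurent vector fields at $s$. By \eqref{C1}, $\kf$ is a Lie algebra, and the orders of its elements are bounded below.

Let $D$ be the fixed polar divisor of $a_i$, and let $x_0\in U_i$. Let $H$ be the space of vector fields with an arbitrary pole at $x_0$ and with poles bounded by $D$ elsewhere. By Riemann--Roch, $H$ has elements of every non-negative order at $s$. The fields $\p_x^ma_i(x_0,\cdot)$ have poles of order exactly $m+1$ at $x_0$, so they span a subspace of finite codimension in $H$. Hence $\kf$ has elements of every sufficiently large order.

Take $w\in\kf$ of order $e<0$. The operator $\ad w$ lowers any order other than $e$ by exactly $1-e\ge2$. Apply it repeatedly to an element whose order is a large multiple of $1-e$. Since $e$ is not such a multiple, the orders decrease without bound. This contradiction shows that there are no fixed poles.

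Thus $\Gamma$ carries a vector field with a single simple pole, and its genus satisfies $2-2g\ge-1$. An elliptic curve has no function with a single simple pole. Hence $g=0$.
\end{proof}

\subsection{Rationality}
Choose an affine coordinate on $\Gamma=P^1$ with $\infty$ outside the discs. We have obtained constants $t_i\ne0$ such that
\[
t_ia_i(x,y)=r_i(x,y)=\frac1{y-x}+\sum_{m=0}^2q_{im}(x)y^m,\qquad x\in U_i .
\]

\begin{lem}\label{l:rat}
Let $i\ne j$, $\varphi\in K_i$, $\psi\in K_j$ and $C\in\C$. Suppose that
\[
r_i(x,y)\cdot\psi(y)-r_j(y,x)\cdot\varphi(x)+C(y-x)^{-4}\in K_i\otimes K_j .
\]
Then $C=0$, and $\varphi,\psi$ are restrictions of the same rational function.
\end{lem}

\begin{proof}
The terms containing the $q_{im}$ and $q_{jm}$ lie in $K_i\otimes K_j$. Hence so does
\[
\frac{\varphi'(x)+\psi'(y)}{y-x}+\frac{2(\varphi(x)-\psi(y))}{(y-x)^2}+\frac{C}{(y-x)^4}.
\]
The quotient of $K_i\otimes K_j$ by the ideal $(y-x)$ is the non-zero ring $K_i\otimes_{\C(x)}K_j$. Multiplying by $(y-x)^4$, we see that $C=0$. Multiplying by $(y-x)^2$, we then see that $\varphi\otimes1=1\otimes\psi$ in this quotient. This means that $\varphi=\psi\in\C(x)$.
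\end{proof}

Let $\lambda$ be the coefficient of $y^m$ in the expansion at $\infty$, where $m=0,1,2$. Relation \eqref{fin} holds for this $\lambda$ for the same reason as before. By Lemma~\ref{l:rat}, $q_{im}$ is a rational function $q_m$ independent of $i$. Call a function \eqref{r} with $q=\sum_{m=0}^2q_m(x)y^m$ and rational $q_m$ a \emph{kernel}, and put
\[
Y(x,y;z)=[r(x,z),r(y,z)]+r(x,y)\cdot r(y,z)-r(y,x)\cdot r(x,z).
\]
We have proved the following.

\begin{prop}\label{p:kernel}
In any affine coordinate on $\Gamma$ we have $a_{ij}=r(x_i,x_j)/t_i$, where $r$ is a kernel with $Y=0$.
\end{prop}

\section{Corresponding systems of PDEs}\label{s:pde}

Let $n\ge3$, let $r$ be any kernel, and let $t_1,\dots,t_n$ be non-zero constants. With $h_j=\frac3{4t_j}-\frac12$, put
\[
T_j(v)=v(x_j)\p_j+h_jv'(x_j),\qquad T=\sum_jT_j .
\]
These are representations of the Lie algebra of vector fields. With $w_x(z)=1/(z-x)$, put
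\[
D_i=t_i\p_i^2+\sum_{j\ne i}T_j(w_{x_i}),\qquad B_i=D_i+\sum_{m=0}^2q_m(x_i)T(z^m)+V_i,
\]
where the $V_i$ are functions. For $V_i=V(x_i)$ the system $B_iu=0$ is \eqref{bpz}.

We need two identities familiar from conformal field theory. For $s=x_j-x_i$ and a polynomial $\xi$ of degree at most $2$,
\begin{align}
[D_i,D_j]&=\frac2{s^2}(D_j-D_i)+\frac{C_{ij}}{s^4},\qquad C_{ij}=3\Big(t_i+\frac1{t_i}-t_j-\frac1{t_j}\Big),\label{DD}\\
[D_i,T(\xi)]&=2\xi'(x_i)D_i+\tfrac32\xi''\,T(1).\label{DT}
\end{align}
To check \eqref{DD}, note that $t_i(2+4h_i)=3$. The terms of $[D_i,D_j]$ that involve only $x_i,x_j$ add up to
\[
\frac2{s^2}(t_j\p_j^2-t_i\p_i^2)-\frac2{s^3}(\p_i+\p_j)+\frac{6(t_jh_j-t_ih_i)+2(h_i-h_j)}{s^4}.
\]
This matches the right side, because $C_{ij}=6(t_jh_j-t_ih_i)+4(h_i-h_j)$. The other terms match by the identity
\[
[w_x,w_y]+\frac{\p_xw_x+\p_yw_y}{y-x}=\frac{2(w_y-w_x)}{(y-x)^2}.
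\]
For $\xi=1$ and $\xi=z$, formula \eqref{DT} expresses translation invariance and homogeneity. For $\xi=z^2$ it follows from
\[
[t_i\p_i^2,T_i(z^2)]=4x_it_i\p_i^2+3\p_i,\qquad [w_x,z^2]-x^2\p_xw_x=4xw_x+3 .
\]

Now set
\[
\Omega_{ij}=[B_i,B_j]+2r_y(x_i,x_j)B_j-2r_y(x_j,x_i)B_i .
\]
Suppose first that all $V_i$ vanish. By \eqref{DD} and \eqref{DT} the multiples of $D_i$ and $D_j$ cancel, and there remains
\[
\Omega_{ij}=\sum_{m=0}^2\eta_m(x_i,x_j)T(z^m)+C_{ij}/s^4
\]
with some functions $\eta_m$. For $k\ne i,j$, the coefficient of $\p_k$ computed directly from the definition of $\Omega_{ij}$ is $Y(x_i,x_j;x_k)$. Hence $Y(x,y;z)=\sum\eta_m(x,y)z^m$. In particular, for any kernel, $Y$ is a polynomial of degree at most $2$ in $z$.

Arbitrary functions $V_i$ add to $\Omega_{ij}$ an operator of order at most one, with first order part
\begin{equation}\label{first}
2t_i(\p_iV_j)\p_i-2t_j(\p_jV_i)\p_j .
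\end{equation}
If each $V_i$ depends only on $x_i$, we obtain
\begin{equation}\label{Omega}
\Omega_{ij}=T\big(Y(x_i,x_j;\cdot)\big)+\frac{C_{ij}}{s^4}+r(x_i,x_j)\cdot V_j(x_j)-r(x_j,x_i)\cdot V_i(x_i).
\end{equation}

\begin{prop}\label{p:bpz}
Let $n\ge3$. Near general points, the submanifolds of $\fsl_2^n$-type with all $a_{ij}$ of infinite rank are exactly those defined by the systems \eqref{bpz} in which $t_i\in\{t,1/t\}$, the kernel $r$ satisfies $Y=0$, and $V$ is a rational function with
\begin{equation}\label{Veq}
r(x,y)\cdot V(y)=r(y,x)\cdot V(x).
\end{equation}
This normal form can be attained in any affine coordinate on $\Gamma$.
\end{prop}

\begin{proof}
For such data $\Omega_{ij}=0$ by \eqref{Omega}, so Proposition~\ref{p:sys} applies. A kernel has infinite rank because of its moving pole.

Conversely, take $r$ and $t_i$ from Proposition~\ref{p:kernel}. Multiply $u$ by a product of functions of one variable so that the coefficient of $\p_i$ in $t_iL_i$ becomes $q(x_i,x_i)$. Then $t_iL_i=B_i$ for some functions $V_i$. The operator $\Omega_{ij}$ has order at most one and annihilates $u$, so it is zero. Since $Y=0$, its first order part is \eqref{first}. Thus $V_i$ depends only on $x_i$. By \eqref{Omega} and Lemma~\ref{l:rat}, we have $C_{ij}=0$, and the $V_i$ are restrictions of one rational function $V$, which satisfies \eqref{Veq}. Finally, $C_{ij}=0$ means that $t_j=t_i$ or $t_j=1/t_i$.
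\end{proof}

\section{Subalgebras of codimension three}\label{s:sub}

It remains to solve $Y=0$ and \eqref{Veq}. We use the passage from a kernel to a complementary subalgebra, which is standard for the classical Yang--Baxter equation (see~\cite{Ch}). Subalgebras of small codimension in the Witt algebra were listed by Petukhov and Sierra~\cite{PS}. We derive the cases that we need, together with their characters.

\subsection{General setup}
Let $S\subset P^1$ be a finite set containing $\infty$ and the poles of $V$ and of the $q_m$. Let $\wf_s$ be the Lie algebra of formal vector fields at $s$, and put $\wf=\bigoplus_{s\in S}\wf_s$, with its adic topology. The rational vector fields regular on $S$ form a dense subalgebra of $\wf$. It contains the algebra $\fsl_2$ of global vector fields.

\begin{lem}\label{l:dict}
The solutions $(r,V)$ of $Y=0$ and \eqref{Veq} with such poles correspond bijectively to the pairs $(\hf,\chi)$, where $\hf$ is an open subalgebra with $\wf=\fsl_2\oplus\hf$ and $\chi$ is a continuous character of $\hf$. The correspondence is given by
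\[
r(x,\cdot)\in\hf,\qquad V(x)=\chi(r(x,\cdot))\qquad(x\notin S).
\]
\end{lem}

\begin{proof}
For any kernel $r$ and any rational $V$ with poles in $S$, define continuous maps $p\colon\wf\to\fsl_2$ and $\chi\colon\wf\to\C$ by
\[
p(v)(y)=\sum_{s\in S}\operatorname{Res}_{x=s}r(x,y)v(x)\,dx,\qquad
\chi(v)=-\sum_{s\in S}\operatorname{Res}_sVv\,dx .
\]
By the residue theorem, $p$ is the identity on $\fsl_2$, $p(r(x,\cdot))=0$, and $\chi(r(x,\cdot))=V(x)$. By partial fractions, $\fsl_2$ and the fields $\p_x^mr(x,\cdot)$ span all rational fields regular on $S$. So $\hf=\ker p$ is an open complement to $\fsl_2$, and it is the closed span of the fields $r(x,\cdot)$.

Conversely, an open complement $\hf$ determines $r(x,\cdot)$ as the $\hf$-component of $w_x$, and a continuous functional on $\hf$ determines $V$. Both are rational in $x$, since $q$ and $V$ depend linearly on a finite jet of $w_x$ along $S$.

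The field $Y(x,y;\cdot)$ lies in $\fsl_2$ and is congruent to $[r(x,\cdot),r(y,\cdot)]$ modulo $\hf$. So $Y=0$ if and only if $\hf$ is a subalgebra. Applying $\chi$ to $Y=0$, we see that \eqref{Veq} is equivalent to $\chi([\hf,\hf])=0$.
\end{proof}

Suppose that some element of $\hf$ does not vanish at $s$. Its repeated brackets with fields of high order in $\wf_s$ show that $\wf_s\subset\hf$. As $\wf_s$ is perfect, $\chi$ vanishes on it, and we remove $s$ from $S$. After this, $\hf$ lies in $\bigoplus_{s\in S}\mf_s$, where $\mf_s$ consists of the fields vanishing at $s$, and has codimension $3-|S|$ there. A M\"obius transformation brings $S$ to one of the sets $\{\infty\}$, $\{0,\infty\}$, $\{0,1,\infty\}$.

\subsection{Subalgebras at one point}
Write an element of $\mf=\mf_\infty$ as $v=\sum_{m\ge0}v_me_m$, where
\[
e_m=y^{1-m}\p_y,\qquad [e_a,e_b]=(a-b)e_{a+b}.
\]
Let $\mf^k$ be the closed span of the $e_m$ with $m\ge k$.

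\begin{lem}\label{l:list}
Up to a translation of $y$, an open subalgebra $\kf\subset\mf$ of codimension $1$ or $2$ is given by one of the following sets of equations, with constants $\beta,\beta'$:
\begin{enumerate}
\item[(a)] $v_0=0$;
\item[(b)] $v_0=0$ and one linear relation between $v_1$ and $v_2$;
\item[(c)] $v_m=\beta v_0$, where $m=1$ or $2$;
\item[(d)] $v_1=0$, $v_m=\beta v_0$, where $m=2$, $3$ or $4$;
\item[(e)] $v_2=2\beta v_0$, $v_3=\beta'v_0+\beta v_1$.
\end{enumerate}
In cases \textup{(c)--(e)} the continuous characters are the multiples of $v_0$.
\end{lem}

\begin{proof}
If $\kf\subset\mf^1$, then $\kf$ has codimension at most one in this pronilpotent algebra. So it contains the derived algebra $\mf^3$, which gives (a) and (b).

Otherwise $\kf$ has an element with $v_0=1$, and this element is conjugate to $e_0$ under $\exp(\ad\mf^1)$. Hence $\kf=g\kf_G$, where $g\in\exp(\ad\mf^1)$ and $\kf_G$ is the closed span of the $e_m$ with $m$ outside a set $G$ of one or two positive integers. This proves the claim on characters. No element of $G$ is a sum of two distinct positive integers outside $G$. So $G$ is one of
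\[
\{1\},\quad\{2\},\quad\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{2,3\}.
\]
Multiplying $g$ on the right by an element of $\exp\ad(\kf_G\cap\mf^1)$, we may assume that $g=\prod_{m\in G}\exp(\beta_m\ad e_m)$, in increasing order of $m$. The first two sets give (c). For the next three, the left factor of $g$ is a translation, and removing it gives (d). For the last set, $\kf$ is spanned by $\mf^4$, $e_0+2\beta_2e_2+3\beta_3e_3$ and $e_1+\beta_2e_3$. This is (e).
\end{proof}

Below we also use the substitution $y\mapsto\lambda y$. It replaces $q(x,y)$ by $\lambda q(\lambda x,\lambda y)$.

\subsection{The case $S=\{\infty\}$}
Here $v=r(x,\cdot)$ has the form $1/(y-x)+v_0y+v_1$, and $v_m=x^{m-2}$ for $m\ge2$. The algebra $\hf$ is of type (b), (d) or (e). It is complementary to $\fsl_2$ exactly when its two equations determine $v_0$ and $v_1$.

In case (b) this gives $v_1=\beta v_2$, so $q=\beta$, which we scale to $0$ or $1$. For $\beta=0$ we have $\hf=\mf^2$, with derived algebra $\mf^5$ and characters $v_2,v_3,v_4$. For $\beta=1$ the derived algebra is $\mf^4$, and the characters are spanned by $v_2,v_3$. These are $(III_0)$ and $(III_1)$.

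In case (d) we need $\beta\ne0$, and $q=x^{m-2}y/\beta$. After scaling we obtain $(III_2)$, $(III_3)$ and $(III_4)$, with $V$ proportional to $v_0=x^{m-2}$.

In case (e) we need $\beta\ne0$, and $q=(2x+y)/(2\beta)+\mathrm{const}$. A translation and a scaling give $(III_5)$, with $V$ proportional to $v_0=1$.

\subsection{The case $S=\{0,\infty\}$}
Now $\hf$ has codimension one in $\mf_0\oplus\mf$, and $v=r(x,\cdot)$ has the form
\[
v=\frac1{y-x}+\frac1x+v_0y,\qquad v'(0)=v_0-\frac1{x^2},\qquad v_m=x^{m-2}\quad(m\ge1).
\]
Suppose that one of the two projections of $\hf$ is not surjective. Exchanging $0$ and $\infty$ if necessary, we have $\hf=\mf_0\oplus\kf$, with $\kf$ of type (a) or (c); no translation was used for these types. The characters of $\mf_0$ are the multiples of $v'(0)$. Type (a) has characters $v_1,v_2$ and gives $(II_0)$. In type (c) we need $\beta\ne0$, and we scale so that $v_0=x^{m-2}$. The characters $v'(0)$ and $v_0$ then give $(II_1)$ and $(II_2)$.

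If both projections are surjective, $\hf$ meets each summand in an ideal of codimension one, that is, in its derived algebra. So $\hf$ is given by $v_0=\mu v'(0)$ with $\mu\ne0$. It is complementary to $\fsl_2$ exactly when $\mu\ne1$. Then $v_0=\gamma/x^2$ with $\gamma=\mu/(\mu-1)$, and the characters are the multiples of $v_0$. This is $(II_3)$.

\subsection{The case $S=\{0,1,\infty\}$}
Here $\hf=\mf_0\oplus\mf_1\oplus\mf_\infty$, so
\[
r(x,y)=\frac{y(y-1)}{x(x-1)(y-x)}.
\]
The characters are spanned by $v'(0)$, $v'(1)$ and $v_0$. Their values on $r(x,\cdot)$ are $x-1$, $-x$ and $x(x-1)$, each divided by $x^2(x-1)^2$. This is $(I)$.

\section{Summary of the results}\label{s:summary}

\subsection{Proof of the theorems}
If $n\ge3$ and $M$ is non-degenerate, all $a_{ij}$ have infinite rank by Proposition~\ref{p:three}. Theorem~\ref{main} now follows in both directions from Proposition~\ref{p:bpz} and Section~\ref{s:sub}.

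Proposition~\ref{p:trans} gives the partition in Theorem~\ref{general}. It also shows that all $a_{ij}$ within a class of at least three elements have infinite rank. Proposition~\ref{p:kernel} and Section~\ref{s:sub} give their form. The last assertion follows from Propositions~\ref{p:trans} and~\ref{p:three}.\qed

\subsection{Moduli and symmetries}
Let $n\ge3$ and let $M$ be non-degenerate. By Theorem~\ref{main} and Proposition~\ref{p:sys}, a germ of $M$ continues to a holomorphic immersion of the universal cover of the space of $n$ distinct points in $P^1\setminus S$.

The line $\Gamma$, the maps $\pi_i$, the constants $t_i$ and the algebra $\hf$ were constructed canonically from $M$. Hence a local projective equivalence between two normal forms consists of a permutation of the indices and one M\"obius transformation applied to all the $x_i$. This has three consequences.
\begin{itemize}
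\item The 11 types are pairwise inequivalent. They are distinguished by $|S|$ and by the orders of vanishing that are missing from the projections of $\hf$.
\item The number of moduli is at most four, and type $(I)$ has exactly four. Indeed, only finitely many M\"obius transformations preserve $\{0,1,\infty\}$. Once the coordinates are fixed, the normal form fixes $u$ up to a constant factor, and so it fixes $V$.
\item The symmetry algebra embeds in the stabilizer of the non-empty set $S$ in $\fsl_2$. Its dimension is at most $2$, so no non-degenerate structure is transitive.
\end{itemize}

\subsection{Degenerate examples}
Both examples below are checked by substitution into \eqref{E1}--\eqref{E3}. For every $n$ the system
\[
\p_i^2u=\sum_{j\ne i}\Big((2x_i+x_j)\p_ju+\big(3x_ix_j+\tfrac32x_j^2\big)u\Big)+\tfrac94x_i^2u
\]
has $2^n$ independent solutions, and all its $a_{ij}$ have rank $2$. So the bound $3$ in the definition of non-degeneracy cannot be lowered.

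For an arbitrary function $p=p(x_1-x_2)$ and $b=\frac12p'+\frac34p^2$, the system
\begin{align*}
\p_1^2u&=p\,\p_2u+\p_3u+bu,\\
\p_2^2u&=-p\,\p_1u+\p_3u+bu,\\
\p_3^2u&=\p_1u+\p_2u
\end{align*}
has $8$ independent solutions. Thus arbitrary functions can persist for $n=3$ if one assumes only that no $a_{ij}$ vanishes.

\end{document}
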